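\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Dfi}{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{oss}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}

\begin{document}

\title{\textbf{Compactness of hypersurfaces with prescribed mean curvature: a proof by projection}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bellettini proved that the condition ``the mean curvature is $g\nu$'', for a continuous ambient function $g$, survives in varifold limits of boundaries whose second fundamental forms are locally bounded in $L^q$, $q>1$. His proof rests on the $C^2$-rectifiability of integral varifolds, followed by a blow-up argument in the oriented Grassmannian bundle. We give a short proof that needs neither. Summing a test function over the points of the varifold that lie on a vertical line produces a Sobolev function of the line, and the theorem follows because the gradient of a Sobolev function vanishes almost everywhere on its zero set. The argument also covers Riemannian manifolds and oriented varifolds that are not boundaries.
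\end{abstract}

\section{Introduction}
\label{intro}

Consider an open set $\Om\subset\R^{n+1}$, sets $E_\ell$ ($\ell\in\N$) and $E$ of locally finite perimeter in $\Om$, and continuous functions $g_\ell,g:\Om\to\R$, such that
\begin{equation}
\label{eq:assumptions}
g_\ell\to g \text{ in } C^0_{\rm loc},\qquad
\chi_{E_\ell}\to\chi_E \text{ in } L^1_{\rm loc},\qquad
\sup_\ell\Hn(\p^*E_\ell\cap U)<\infty\ \text{ for all } U\subset\subset\Om .
\end{equation}
Here $\p^*F$ is the reduced boundary of $F$. We write $\nu_F$ for its inner unit normal and $|\p^*F|$ for the multiplicity-one varifold that it carries. Suppose that $\p^*E_\ell$ has mean curvature $g_\ell\nu_{E_\ell}$. The question is whether $g$ prescribes the mean curvature of the limit.

Without further hypotheses it does not. Gro\ss e-Brauckmann \cite{GB} constructed boundaries in $\R^3$ with constant mean curvature $1$, made of two sheets joined by many small necks, which converge to a plane counted twice. The sheets have opposite orientations and their mean curvatures cancel. Such ``hidden boundaries'' were analysed by Sch\"atzle \cite{Sch}. Bellettini \cite{Bel} showed that an integral bound on the full curvature confines them to $\{g=0\}$. The purpose of this note is to give a simpler proof of his results. For classical hypersurfaces the statement is the following.

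\begin{thm}[{\cite[Theorem 1]{Bel}}]
\label{thm:C2}
Assume (\ref{eq:assumptions}) and $\Hn(\{g=0\})=0$. Let each $\p E_\ell=\p^*E_\ell$ be an embedded $C^2$ hypersurface in $\Om$, with mean curvature vector $g_\ell\nu_{E_\ell}$ and second fundamental form $B^\ell$. Suppose that for some $q>1$
$$\sup_\ell\int_{\p E_\ell\cap U}|B^\ell|^q\,d\Hn<\infty\quad\text{for all }U\subset\subset\Om .$$
Then $|\p^*E_\ell|\to|\p^*E|$ as varifolds, and $|\p^*E|$ has mean curvature $g\nu_E$.
\end{thm}

The main theorem of \cite{Bel} asks for no regularity of the boundaries and puts no restriction on $\{g=0\}$. It is phrased in terms of oriented varifolds, which are measures in the variables $(x,v)$, with $x$ the position and $v$ the unit normal. The definitions are recalled in Section \ref{prelim}.

\begin{thm}[{\cite[Theorem 2]{Bel}}]
\label{thm:main}
Assume (\ref{eq:assumptions}). Suppose that $|\p^*E_\ell|$ has mean curvature $g_\ell\nu_{E_\ell}$, and that $V^\ell=(\p^*E_\ell,\nu_{E_\ell},1,0)$ has curvature $W^\ell$ (Definition \ref{Dfi:curvature}) satisfying, for some $q>1$,
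$$\sup_\ell\int_{U\times\mathbb{S}^n}|W^\ell|^q\,dV^\ell<\infty\quad\text{for all }U\subset\subset\Om .$$
Then a subsequence of $V^\ell$ converges. Every subsequential limit $V$ is an oriented integral varifold, and
\begin{itemize}
\item $V=(\p^*E,\nu_E,1,0)+(\mathcal{R},\mathbf{n},\theta,\theta)$, with $\mathcal{R}$ an $n$-rectifiable subset of $\{g=0\}$, $\mathbf{n}$ any measurable unit normal to $\mathcal{R}$, and $\theta:\mathcal{R}\to\N\setminus\{0\}$ locally $\Hn$-integrable;
\item $V$ has mean curvature equal to $g\nu_E$ a.e.~on $\p^*E$ and to $0$ a.e.~on $\mathcal{R}$.
\end{itemize}
\end{thm}

\begin{oss}
The subsequence is implicit in the statement of \cite{Bel} and explicit in its proof. It is needed, as the slabs $E_\ell=\{0<x_{n+1}-(-1)^\ell<1/\ell\}$ show.
\end{oss}

\begin{cor}[{\cite[Corollary 1]{Bel}}]
\label{cor:boundaries}
In Theorem \ref{thm:main}, suppose also that $S=\{g=0\}$ is a smooth hypersurface whose mean curvature has no zero of infinite order. Then $V^\ell\to(\p^*E,\nu_E,1,0)$.
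\end{cor}

We keep from \cite{Bel} the framework and the following reduction. The integration-by-parts identity that defines $W^\ell$ passes to the limit, and the term of order zero in the limit identity is $h(x,v)=g(x)v$. One has to show that $h$ takes the same value on two superposed sheets with opposite orientations. Since $g(x)v$ is odd in $v$, this forces $g=0$ wherever such sheets occur.

This parity property is the heart of the matter. In \cite{Bel} it is proved by covering the limit with countably many $C^2$ hypersurfaces, by means of the deep theorem of Menne \cite{Men} (or of Santilli's theorem \cite{San} for bounded mean curvature). A blow-up at Lebesgue points of the lifted measure then identifies the weak curvature with that of the covering hypersurfaces. Zhang's extension to capillary hypersurfaces \cite{Zha} also goes through $C^2$-rectifiability. Related results for unoriented varifolds are the locality theorems for the mean curvature in \cite{LM}, \cite{Sch2}, \cite{Men}, and the approximate differentiability of the tangent plane of a curvature varifold, see \cite{Man} and \cite[Section 15]{Men2}. None of these results is used here.

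\medskip

To see the idea of our proof, think of the two sheets as graphs. The mean curvature of a graph is the divergence of a function of its slope. Where two graphs coincide, their slopes agree almost everywhere. If the slopes are Sobolev functions, the two divergences then agree almost everywhere on that set as well. A varifold does not come with a decomposition into graphs, but none is needed. We take a cut-off function of $(x,v)$ that avoids vertical tangent planes, and add up its values (with the weights given by the area formula) over the points of the varifold above $y\in\R^n$. The curvature identity says directly that this sum is a $W^{1,1}$ function of $y$. Almost every vertical line meets the varifold in a discrete set, so countably many cut-offs suffice to single out any point of such a line, with either orientation.

That sums over the fibres of a projection are weakly differentiable is a familiar idea in the theory of currents, where it appears as the $BV$ estimate for slices of Jerrard--Soner \cite{JS} and Ambrosio--Kirchheim \cite{AK}; see \cite{DN} for a recent $BV$ approach to the compactness of integral currents. Projecting the first variation identity onto a plane is a device of Allard \cite{All}. Our contribution is to apply these ideas to the oriented curvature identity, and to read off the parity of $h$ from the locality of weak derivatives.

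The only result on varifolds that we quote is Hutchinson's compactness theorem. As in \cite{Bel}, it serves to produce the integral limit $V$. It involves no bound on second fundamental forms and applies equally to the surfaces of \cite{GB}.

\medskip

\textit{\textbf{Beyond boundaries}}. The parity argument uses neither the sets $E_\ell$ nor the flatness of $\Om$. In Section \ref{Riemannian} we deduce from it the Riemannian versions of the statements above, and the compactness theorem of \cite{Bel} for general oriented varifolds.

\section{Preliminaries}
\label{prelim}

\subsection{Oriented integral varifolds and their limits}

Let $R\subset\Om$ be an $n$-rectifiable Borel set with a Borel unit normal $\xi$. Let $\theta_1,\theta_2:R\to\N=\{0,1,2,\dots\}$ be Borel functions, locally $\Hn$-integrable in $\Om$, with $\theta_1+\theta_2\geq1$. For a function $f$ on $\Om\times\R^{n+1}$ and $x\in R$ we set
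$$f^\pm(x)=f(x,\pm\xi(x)).$$
The \textit{oriented integral varifold} $V=(R,\xi,\theta_1,\theta_2)$ is the Radon measure on $\Om\times\R^{n+1}$ given by
$$\int f\,dV=\int_R(\theta_1f^++\theta_2f^-)\,d\Hn .$$
Convergence of oriented varifolds is weak* convergence of measures. Since $V$ is supported in $\Om\times\mathbb{S}^n$, test functions need compact support only in $x$. Reversing $\xi$ and exchanging $\theta_1$ with $\theta_2$ on a Borel subset of $R$ does not change $V$.

The weight $\|V\|$ is the measure $(\theta_1+\theta_2)\Hn$ on $R$. The current $\mathbf{c}(V)$ is integration on $R$, oriented by $\xi$, with multiplicity $\theta_1-\theta_2$. The first variation is $\delta V(X)=\int\operatorname{div}_RX\,d\|V\|$. We say that $V$, or the underlying unoriented varifold, \textit{has mean curvature} $\vec H\in L^1_{\rm loc}(\|V\|)$ if
$$\delta V(X)=-\int\vec H\cdot X\,d\|V\|\qquad\text{for all }X\in C^1_c(\Om;\R^{n+1}).$$

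\begin{theorem*}[{Hutchinson \cite[Theorem 3.1]{Hut}}]
Let $V^\ell$ be oriented integral $n$-varifolds in an open subset of a Euclidean space (in any codimension). If $\|V^\ell\|$, $\delta V^\ell$ and $\p\mathbf{c}(V^\ell)$ have locally uniformly bounded masses, then a subsequence of $V^\ell$ converges to an oriented integral $n$-varifold.
\end{theorem*}

\subsection{The curvature identity}
\label{identity}

Put $P_{ij}=\delta_{ij}-v_iv_j$, so that $P^+(x)=P^-(x)$ is the orthogonal projection onto $T_xR$. Write $D_j=\p/\p x_j$ and $D^*_a=\p/\p v_a$. Repeated indices are summed over all their values unless a range is displayed. Given real-valued Borel functions $W_{ia},h_i\in L^1_{\rm loc}(V)$, we define
$$L_i\phi=P_{ij}D_j\phi+W_{ia}D^*_a\phi+h_i\phi$$
and consider the identity
\begin{equation}
\label{eq:identity}
\int L_i\phi\,dV=0\qquad\text{for all }i\text{ and all }\phi\in C^1_c(\Om\times\R^{n+1}).
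\end{equation}

\begin{Dfi}[{\cite[Definition 1]{Bel}}]
\label{Dfi:curvature}
$V$ has curvature $W=(W_{ia})$ if (\ref{eq:identity}) holds with $h_i=-(W_{rr}v_i+W_{ri}v_r)$.
\end{Dfi}

This notion is modelled on \cite{Hut}; for other oriented versions see \cite{DS} and \cite{KZ}. The expression of $h$ in terms of $W$ will play no part in the proof of Theorem \ref{thm:main}.

Taking $\phi=X_i(x)$ in (\ref{eq:identity}) and summing over $i$ gives $\delta V(X)=-\int h\cdot X\,dV$. Thus (\ref{eq:identity}) implies that $V$ has mean curvature
\begin{equation}
\label{eq:average}
\vec H=\frac{\theta_1h^++\theta_2h^-}{\theta_1+\theta_2}.
\end{equation}

If $M$ is a properly embedded $C^2$ hypersurface with unit normal $\nu$, then (\ref{eq:identity}) for $(M,\nu,1,0)$ is the divergence theorem on $M$ for the field $\phi(x,\nu(x))\mathbf{e}_i$, with $W_{ia}=P_{ij}D_j\nu_a$ and $h=\vec H_M=-W_{rr}\nu$. As $W_{ri}\nu_r=0$, this varifold has curvature $W$, and $|W|$ is the norm of the second fundamental form.

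\subsection{Two textbook facts}

The first is the area formula \cite[Theorem 2.91]{AFP}. If $R$ is $n$-rectifiable, $\pi$ is a linear map into $\R^n$, $J(x)$ is the Jacobian of $\pi$ restricted to $T_xR$, and $u\geq0$ is Borel, then
\begin{equation}
\label{eq:area}
\int_RuJ\,d\Hn=\int_{\R^n}\ \sum_{x\in R\cap\pi^{-1}(y)}u(x)\ dy .
\end{equation}
The second is the locality of weak derivatives \cite[Lemma 7.7]{GT}:
\begin{equation}
\label{eq:sobolev}
\text{if }u\in W^{1,1}(\R^n),\text{ then }\nabla u=0\text{ a.e.~on }\{u=0\}.
\end{equation}

\section{Parity of the mean curvature term}
\label{parity}

\begin{Prop}
\label{Prop:even}
Let $V=(R,\xi,\theta_1,\theta_2)$ satisfy (\ref{eq:identity}) for some $W,h\in L^1_{\rm loc}(V)$. Then $h^+=h^-$ $\Hn$-a.e.~on $\{\theta_1\theta_2>0\}$. Consequently, by (\ref{eq:average}), $h(x,v)=\vec H(x)$ for $V$-a.e.~$(x,v)$.
\end{Prop}

\begin{proof}
Let $\pi(x)=(x_1,\dots,x_n)$, let $A=(P_{ij})_{i,j\leq n}$, and let $G$ be the open set of those $(x,v)$ at which $\det A>0$. The Jacobian of $\pi$ on $R$ is $J=\sqrt{\det A^\pm}=|\xi_{n+1}|$. Every point of $R$ lies in $R'=\{J>0\}$ for some ordering of the coordinates, so it suffices to prove the claim on $R'$. Write $R'_y=R'\cap\pi^{-1}(y)$. For a Borel function $f\in L^1(V)$ with compact support in $G$, set
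$$[f](y)=\sum_{x\in R'_y}\frac{\theta_1f^++\theta_2f^-}{J}(x).$$
By the area formula (\ref{eq:area}):
\begin{itemize}
\item[(a)] $[f]\in L^1(\R^n)$, and $\int\zeta\,[f]\,dy=\int(\zeta\circ\pi)f\,dV$ for all $\zeta\in C^0_c(\R^n)$;
\item[(b)] for a.e.~$y$ the set $R'_y$ is locally finite in $\Om$, because $R$ has locally finite measure;
\item[(c)] if $Z\subset\R^n$ is Lebesgue null, then $\Hn(R'\cap\pi^{-1}(Z))=0$.
\end{itemize}

\textit{Step 1: the sums are Sobolev functions.} Let $\psi\in C^1_c(G)$. Test (\ref{eq:identity}) with $\phi=(\zeta\circ\pi)\psi$, where $\zeta\in C^1_c(\R^n)$. By (a) we obtain, in the sense of distributions on $\R^n$,
\begin{equation}
\label{eq:div}
\sum_{j\leq n}\p_j[P_{ij}\psi]=[L_i\psi]\qquad\text{for every }i.
\end{equation}
Fix $k\leq n$, apply (\ref{eq:div}) to $(A^{-1})_{ki}\psi\in C^1_c(G)$, and sum over $i\leq n$. The left-hand side becomes $\p_k[\psi]$, and the right-hand side is in $L^1(\R^n)$. Hence $[\psi]\in W^{1,1}(\R^n)$ for every $\psi\in C^1_c(G)$. In particular $[P_{ij}\psi]\in W^{1,1}(\R^n)$, so (\ref{eq:sobolev}) and (\ref{eq:div}) show that for a.e.~$y$
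\begin{equation}
\label{eq:implication}
[P_{ij}\psi](y)=0\ \text{ for all }i,j\quad\Longrightarrow\quad[L_i\psi](y)=0\ \text{ for all }i.
\end{equation}

\textit{Step 2: isolating a point.} For each open ball $B$ with rational centre and radius whose double $2B$ lies in $G$, fix $\psi_B\in C^1_c(2B)$ with $\psi_B=1$ on $B$. There are countably many functions $m\psi_B-m'\psi_{B'}$ with $m,m'\in\N$. So there is a null set $Z\subset\R^n$ outside which $R'_y$ is locally finite and (\ref{eq:implication}) holds for all of these functions. By (c), it suffices to consider a point $x\in R'$ with $y=\pi(x)\notin Z$.

The set $\Gamma=\{(x',\pm\xi(x')):x'\in R'_y\}\subset G$ is discrete. Choose $B\ni(x,\xi(x))$ and $B'\ni(x,-\xi(x))$ so small that each of $2B$ and $2B'$ contains just one point of $\Gamma$, and take
$$\psi=\theta_2(x)\,\psi_B-\theta_1(x)\,\psi_{B'}.$$
This function equals $\theta_2(x)$ near $(x,\xi(x))$, equals $-\theta_1(x)$ near $(x,-\xi(x))$, and vanishes near every other point of $\Gamma$. In particular $L_i\psi=h_i\psi$ on $\Gamma$. Therefore
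$$[P_{ij}\psi](y)=\frac{\theta_1\theta_2\,(P^+_{ij}-P^-_{ij})}{J}(x)=0,\qquad
[L_i\psi](y)=\frac{\theta_1\theta_2\,(h^+_i-h^-_i)}{J}(x),$$
and (\ref{eq:implication}) gives the claim.
\end{proof}

\begin{oss}
\label{oss:codim}
The proof works in an open subset of any $\R^N$, with $R$ $n$-rectifiable, $\xi:R\to\mathbb{S}^{N-1}$ Borel, and $P(x,v)$ any $C^1$ matrix function such that $P^+=P^-$ is the orthogonal projection onto the tangent plane of $R$. Indeed, we still have $J^2=\det A^\pm$. The formula $J=|\xi_{n+1}|$ served only to find an ordering of the coordinates with $J(x)>0$. Such an ordering always exists, because an $n$-plane in $\R^N$ projects isomorphically onto some coordinate $n$-plane.
\end{oss}

\begin{oss}
Although we do not need it, the oddness of $W$ proved in \cite[Proposition 2.1]{Bel} follows in the same way. Add the functions $v_a(m\psi_B+m'\psi_{B'})$ to the countable family, and take $\psi=v_a(\theta_2(x)\psi_B+\theta_1(x)\psi_{B'})$. Again $[P_{ij}\psi](y)=0$, and (\ref{eq:implication}) now reads $\theta_1\theta_2\big(W^+_{ia}+W^-_{ia}+(h_i^+-h_i^-)\xi_a\big)=0$ at $x$. Hence $W^+=-W^-$ a.e.~on $\{\theta_1\theta_2>0\}$.
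\end{oss}

\section{Proof of Theorems \ref{thm:C2} and \ref{thm:main}}
\label{proofs}

With Proposition \ref{Prop:even} in hand, the remaining steps are routine and follow \cite{Bel}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (\ref{eq:assumptions}), the masses and the first variations of $V^\ell$ are locally uniformly bounded. Also $\p\mathbf{c}(V^\ell)=0$, since $\mathbf{c}(V^\ell)$ is a boundary. By Hutchinson's theorem, subsequential limits exist and are oriented integral varifolds. Let $V=(R,\xi,\theta_1,\theta_2)$ be one of them, with $\xi$ chosen so that $\theta_1\geq\theta_2$, and pass to the corresponding subsequence.

Let $q'$ be the exponent conjugate to $q$. For $U\subset\subset\Om$ and $\phi\in C^0_c(U\times\R^{n+1})$, H\"older's inequality gives
$$\Big|\int\phi\,W^\ell\,dV^\ell\Big|\leq C_U\|\phi\|_{L^{q'}(V^\ell)} .$$
So along a further subsequence the measures $W^\ell V^\ell$ converge weakly* to a measure $\mu$, and $|\mu(\phi)|\leq C_U\|\phi\|_{L^{q'}(V)}$. By duality,
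\begin{equation}
\label{eq:weak}
W^\ell V^\ell\rightharpoonup WV\qquad\text{for some }W\in L^q_{\rm loc}(V).
\end{equation}

Since $V^\ell$ has multiplicities $(1,0)$, formula (\ref{eq:average}) shows that the term of order zero in its curvature identity is $h^\ell=g_\ell(x)v$, $V^\ell$-a.e. We let $\ell\to\infty$ in that identity, using (\ref{eq:weak}) and the locally uniform convergence of $g_\ell$. We find that $V$ satisfies (\ref{eq:identity}) with $W$ and $h=g(x)v$. As $h^\pm=\pm g\xi$, Proposition \ref{Prop:even} yields
\begin{equation}
\label{eq:conclusion}
g=0\ \text{ a.e.~on }\{\theta_2>0\},\qquad \vec H=g\xi\ \text{ a.e.~on }R.
\end{equation}

Finally, for $X\in C^1_c(\Om;\R^{n+1})$ we have $\int X\cdot v\,dV^\ell=-\int_{E_\ell}\operatorname{div}X$. In the limit,
$$\int_R(\theta_1-\theta_2)\,X\cdot\xi\,d\Hn=-\int_E\operatorname{div}X=\int_{\p^*E}X\cdot\nu_E\,d\Hn .$$
Thus, up to null sets, $\p^*E=\{\theta_1>\theta_2\}$, and on this set $\theta_1=\theta_2+1$ and $\xi=\nu_E$. In other words,
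$$V=(\p^*E,\nu_E,1,0)+(\mathcal{R},\xi,\theta_2,\theta_2),\qquad\mathcal{R}=\{\theta_2>0\}.$$
The second summand does not depend on the choice of normal. After removing a null set from $\mathcal{R}$, both conclusions follow from (\ref{eq:conclusion}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C2}]
By the last paragraph of Section \ref{identity}, Theorem \ref{thm:main} applies. Now $\Hn(\mathcal{R})=0$, so every subsequential limit equals $(\p^*E,\nu_E,1,0)$ and the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:boundaries}]
Let $V$ be a subsequential limit. We must show that $\Hn(\mathcal{R})=0$. This is a local statement, so we may assume that $S$ has a smooth unit normal $\nu_S$. Put $V_S=(S,\nu_S,1,0)$. Adding the identities for $V$ and $V_S$, we see that the oriented integral varifold $V'=V+V_S$ satisfies (\ref{eq:identity}), with term of order zero $h'$ given by $h'V'=gv\,V+\vec H_SV_S$. At a.e.~$x\in\mathcal{R}\subset S$, the varifold $V$ has positive multiplicities $m_\pm$ in the directions $\pm\nu_S$. Since $g(x)=0$,
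$$h'(x,\nu_S(x))=\frac{\vec H_S(x)}{m_++1},\qquad h'(x,-\nu_S(x))=0 .$$
By Proposition \ref{Prop:even}, $\vec H_S=0$ a.e.~on $\mathcal{R}$. But the zero set of a smooth function $f$ with no zero of infinite order is null: in a chart it is covered by the countably many hypersurfaces $\{\p^\alpha f=0,\ \nabla\p^\alpha f\neq0\}$. We apply this on $S$ to $f=\vec H_S\cdot\nu_S$.
\end{proof}

\section{Riemannian manifolds and general oriented varifolds}
\label{Riemannian}

Let now $\Om$ be an oriented Riemannian $(n+1)$-manifold, isometrically embedded as a relatively closed submanifold of an open set $O\subset\R^N$. Let $\Pi(x)$ be the orthogonal projection onto $T_x\Om$, extended smoothly to $O$. An oriented $n$-plane in $T_x\Om$ is identified with its unit normal $v\in T_x\Om$. An oriented integral $n$-varifold $V=(R,\xi,\theta_1,\theta_2)$ in $\Om$ is then a measure on $O\times\R^N$, supported in the unit sphere bundle of $\Om$. According to \cite[Definition 2]{Bel}, $V$ has curvature $W$ if (\ref{eq:identity}) holds on $O\times\R^N$ with $P=\Pi-v\otimes v$ and $h=\beta+\kappa$, where
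$$\beta_i=P_{jr}D_j\Pi_{ri},\qquad\kappa_i=-\Pi_{ri}\Pi_{sj}(W_{jr}v_s+W_{js}v_r).$$
The smooth function $\beta$ is the trace, on the range of $P$, of the second fundamental form of $\Om$ in $\R^N$. It is thus normal to $\Om$, and $\kappa=\Pi h$. The mean curvature of $V$ in $\Om$ is $\vec H^\Om=\Pi\vec H$. So Proposition \ref{Prop:even} and Remark \ref{oss:codim} give, whenever $V$ has curvature in $L^1_{\rm loc}$,
\begin{equation}
\label{eq:kappa}
\kappa(x,v)=\vec H^\Om(x)\qquad\text{for $V$-a.e.~}(x,v).
\end{equation}
We say that \textit{$g$ prescribes the mean curvature of $V$} if $\vec H^\Om(x)=g(x)v$ for $V$-a.e.~$(x,v)$. In that case $\vec H^\Om=g\nu$ for a measurable unit normal $\nu$, namely $\nu=\xi$ on $\{\theta_1>0\}$ and $\nu=-\xi$ elsewhere.

\begin{thm}[{cf.~\cite[Theorem 3]{Bel}}]
\label{thm:overall}
Let $q>1$ and let $g_\ell\to g$ in $C^0_{\rm loc}(\Om)$. Let $V^\ell$ be oriented integral $n$-varifolds in $\Om$, with curvature $W^\ell$ and with mean curvature prescribed by $g_\ell$. Suppose that the masses of $V^\ell$ and of $\p\mathbf{c}(V^\ell)$, and the $L^q(V^\ell)$-norms of $W^\ell$, are locally uniformly bounded. Then a subsequence of $V^\ell$ converges. Every subsequential limit is an oriented integral varifold with curvature in $L^q_{\rm loc}$ and with mean curvature prescribed by $g$.
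\end{thm}

\begin{proof}
By (\ref{eq:kappa}) for $V^\ell$ we have $\kappa^\ell=g_\ell v$. Hence the functions $h^\ell=\beta+g_\ell v$ are locally uniformly bounded, and so are the first variations in $\R^N$. Hutchinson's theorem therefore applies in $O$. Let $V$ be a subsequential limit, and obtain (\ref{eq:weak}) as before. Since $\kappa$ is linear in $W$ with continuous coefficients, $\kappa^\ell V^\ell\rightharpoonup\kappa V$, and the curvature identity passes to the limit. On the other hand $\kappa^\ell V^\ell=g_\ell v\,V^\ell\rightharpoonup gv\,V$. So $\kappa=gv$ $V$-a.e., and (\ref{eq:kappa}) for $V$ concludes the proof.
\end{proof}

\begin{oss}
The statement of \cite[Theorem 3]{Bel} asks only that the mean curvature of $V^\ell$ be $g_\ell\nu_\ell$ for some measurable unit normal $\nu_\ell$. Its proof uses $\kappa^\ell=g_\ell v$, which is our hypothesis, and some such compatibility with the orientation is necessary. For $\ell\geq4$, consider the $C^{1,1}$ graphs in $\R^2$ defined by
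$$\Big(u_\ell'\big/\sqrt{1+(u_\ell')^2}\Big)'=\operatorname{sgn}\sin(\ell t),\qquad u_\ell(0)=u_\ell'(0)=0,$$
oriented by the upward normal. Their curvature vectors are measurable unit normals, yet the graphs converge to a straight line.
\end{oss}

\begin{oss}
\label{oss:immersions}
Theorem \ref{thm:overall} covers proper two-sided $C^2$ immersions $\iota_\ell:\Sigma_\ell\to\Om$ of manifolds without boundary, with mean curvature $g_\ell\nu_\ell$, under local bounds on the area (counted with multiplicity) and on the $L^q$-norm of the second fundamental form $B^\ell$. This is the setting of \cite[Theorem 5]{Bel}. Let $V^\ell$ be the image of the area measure of $\Sigma_\ell$ under $(\iota_\ell,\nu_\ell)$; then $\p\mathbf{c}(V^\ell)=0$. The divergence theorem on $\Sigma_\ell$ gives the curvature identity with $\kappa^\ell=g_\ell v$, where $W^\ell_{ia}(x,v)$ is the average of $P_{ij}D_j(\nu_\ell)_a$ over the preimages of $(x,v)$. These derivatives are bounded by $|B^\ell|$ plus the norm of the second fundamental form of $\Om$, and averaging does not increase $L^q$-norms.
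\end{oss}

\begin{thm}[{\cite[Theorem 4]{Bel}}]
The statements of Theorems \ref{thm:C2} and \ref{thm:main} and of Corollary \ref{cor:boundaries} remain true in any Riemannian $(n+1)$-manifold.
\end{thm}

\begin{proof}
The conclusions are local, and oriented varifolds are measures on the unit sphere bundle. By a countable cover and a diagonal argument we may therefore assume that $\Om$ is oriented. Theorem \ref{thm:overall} applies to $V^\ell=(\p^*E_\ell,\nu_{E_\ell},1,0)$, in the $C^2$ case by Remark \ref{oss:immersions}. It gives (\ref{eq:conclusion}), with $\vec H^\Om$ in place of $\vec H$. The rest of Section \ref{proofs} is unchanged, with $X$ tangent to $\Om$ and, in the proof of the corollary, with $\Pi h'$ in place of $h'$.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{All} W. K. Allard, \textit{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. 44 (1986), 1--28.

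\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \textit{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AK} L. Ambrosio, B. Kirchheim, \textit{Currents in metric spaces}, Acta Math. 185 (2000), 1--80.

\bibitem{Bel} C. Bellettini, \textit{Hypersurfaces with mean curvature prescribed by an ambient function: compactness results}, arXiv:2212.07354 (2022). Statements are quoted from this version.

\bibitem{DS} S. Delladio, G. Scianna, \textit{Oriented and nonoriented curvature varifolds}, Proc. Roy. Soc. Edinburgh Sect. A 125 (1995), 63--83.

\bibitem{DN} G. Del Nin, \textit{Boundary rectifiability and compactness of integral currents via $BV$ functions}, arXiv:2606.11185 (2026).

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \textit{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{GB} K. Gro\ss e-Brauckmann, \textit{New surfaces of constant mean curvature}, Math. Z. 214 (1993), 527--565.

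\bibitem{Hut} J. E. Hutchinson, \textit{Second fundamental form for varifolds and the existence of surfaces minimising curvature}, Indiana Univ. Math. J. 35 (1986), 45--71.

\bibitem{JS} R. L. Jerrard, H. M. Soner, \textit{Functions of bounded higher variation}, Indiana Univ. Math. J. 51 (2002), 645--677.

\bibitem{KZ} E. Kuwert, X. Zhang, \textit{Curvature varifolds with given oriented boundary}, arXiv:2611.32962 (2026).

\bibitem{LM} G. P. Leonardi, S. Masnou, \textit{Locality of the mean curvature of rectifiable varifolds}, Adv. Calc. Var. 2 (2009), 17--42.

\bibitem{Man} C. Mantegazza, \textit{Curvature varifolds with boundary}, J. Differential Geom. 43 (1996), 807--843.

\bibitem{Men} U. Menne, \textit{Second order rectifiability of integral varifolds of locally bounded first variation}, J. Geom. Anal. 23 (2013), 709--763.

\bibitem{Men2} U. Menne, \textit{Weakly differentiable functions on varifolds}, Indiana Univ. Math. J. 65 (2016), 977--1088.

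\bibitem{San} M. Santilli, \textit{Second order rectifiability of varifolds of bounded mean curvature}, Calc. Var. Partial Differential Equations 60 (2021), paper 81.

\bibitem{Sch} R. Sch\"atzle, \textit{Hypersurfaces with mean curvature given by an ambient Sobolev function}, J. Differential Geom. 58 (2001), 371--420.

\bibitem{Sch2} R. Sch\"atzle, \textit{Lower semicontinuity of the Willmore functional for currents}, J. Differential Geom. 81 (2009), 437--456.

\bibitem{Zha} X. Zhang, \textit{Compactness of capillary hypersurfaces with mean curvature prescribed by ambient functions}, arXiv:2503.19053 (2025).

\end{thebibliography}
\end{small}

\end{document}
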